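\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[propo]{Definition}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\renewcommand\P{\mathbb{P}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Prob{\mathbf{P}}
\newcommand\E{\mathbf{E}}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\title[Lyapunov exponents and stability]{Lyapunov exponents and stability of arbitrary holomorphic families of representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

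\begin{document}

\begin{abstract}
For every holomorphic family of representations $\Gamma\to\GL(d,\C)$ and every random walk with a finite first moment, we characterize the pluriharmonicity of each partial sum of Lyapunov exponents by the persistence of eigenvalue gaps of random elements. If one member of the family is strongly irreducible, the top exponent alone is pluriharmonic if and only if no element changes its number of dominant eigenvalues, and if and only if the projectivized matrices form a normal family. This strengthens a theorem of Martin-Baillon and extends it to flag varieties and to Gibbs measures on subshifts of finite type. We also show that stability implies neither the conjugacy of the limit sets nor the projective Anosov property.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rational maps of the Riemann sphere and Kleinian groups both come in holomorphic families, and in both cases the parameter space splits into a stable region and a bifurcation locus. One entry in Sullivan's dictionary between the two subjects says that a single function detects this splitting: the family is stable exactly where its Lyapunov exponent is pluriharmonic. For rational maps this goes back to the work of DeMarco on the bifurcation current \cite{DeM}. For subgroups of $\mathrm{PSL}(2,\C)$ it is due to Deroin and Dujardin \cite{DD}, who define the exponent with a random walk.

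In higher dimension, Berteloot, Bianchi and Dupont \cite{BBD} proved such a result for endomorphisms of projective spaces. The counterpart for groups is a theorem of Martin-Baillon \cite{MB}, which is to our knowledge the strongest one available. It concerns a holomorphic family $\rho_\lambda:\Gamma\to\SL(d,\C)$ of strongly irreducible and proximal representations of a finitely generated group, and a random walk with an exponential moment. The two extreme exponents $\chi_1$ and $\chi_d$ are then both pluriharmonic if and only if the family is \emph{proximally stable}, meaning that an element which is proximal for one parameter is proximal for all. The proof relies on the spectral gap of the transition operator and on a holomorphic variation of the Poisson boundary. The same paper suggests an extension to flag varieties, raises the harder problem of replacing the random walk by a subshift of finite type, and asks whether proximally stable representations are Anosov.

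We take a different route, which uses neither stationary measures nor boundaries. Here is an informal account of the results; the statements are in Section~\ref{sec:results}. If at least one representation in the family is strongly irreducible, then:
\begin{center}
\emph{The support of $dd^c\chi_1$ is the set where the maps\\
$\lambda\mapsto[\rho_\lambda(\gamma)]$, $\gamma\in\Gamma$, fail to form a normal family.\\
It is also the bifurcation locus of the dominant eigenvalues.}
\end{center}
One exponent and a first moment suffice, proximality is not assumed, $\Gamma$ may be a semigroup, and the increments may be weakly dependent. The two extensions proposed in \cite{MB} follow. Without strong irreducibility this statement is false, but we prove a version for random elements which holds for every family. Finally, we answer the Anosov question negatively for a torsion-free hyperbolic group, and we exhibit a stable family whose limit sets are not conjugate.

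\section{Preliminaries}

Throughout, $\Gamma$ is a countable semigroup with identity, for instance a group. We let $V=\C^d$ with its Hermitian norm, and $\Lambda$ is a connected complex manifold. Norms of matrices are operator norms.

\subsection{Properties of linear semigroups}

For $g\in\End(V)$, let $r_1(g)\ge\dots\ge r_d(g)$ be the moduli of the eigenvalues, and put
\[
r(g)=r_1(g),\qquad m(g)=\#\{i: r_i(g)=r_1(g)\}.
\]
The sets $\{m\ge q\}$ are closed and invariant under scalars. For $k<d$ we say that $g$ is \emph{$k$-proximal} if $r_k(g)>r_{k+1}(g)$, and \emph{proximal} if this holds for $k=1$. Thus $g\in\GL(V)$ is $k$-proximal if and only if $\wedge^kg$ is proximal.

For $g,h\in\GL(V)$ we set
\[
N(g)=\log\big(\|g\|\,\|g^{-1}\|\big),\qquad
c(g,h)=\log\frac{\|g\|\,\|h\|}{\|gh\|}.
\]
We call $c(g,h)$ the \emph{cancellation} in the product $gh$. The function $N$ is subadditive, and $0\le c(g,h)\le\min(N(g),N(h))$.

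A subsemigroup $S\subset\GL(V)$ is \emph{irreducible} if no proper nonzero subspace is invariant. By Burnside's theorem this means that $S$ spans $\End(V)$. It is \emph{strongly irreducible} if no proper nonzero subspace has a finite orbit. In that case the orbit of a nonzero vector is not contained in a finite union of proper subspaces, since the smallest such union would be invariant. The same is true for linear forms.

\begin{lemma}\label{lem:rank}
Let $S$ be irreducible, and let $X\in\End(V)$ be nonzero. If $m(Xg)\ge q$ for all $g\in S$, then $X$ has rank at least $q$.
\end{lemma}

\begin{proof}
There is $g\in S$ with $\tr(Xg)\neq0$. Then $r(Xg)>0$, so $Xg$ has at least $q$ nonzero eigenvalues.
\end{proof}

\subsection{Random walks and Lyapunov exponents}

Let $\mu$ be a probability measure on $\Gamma$ with support $\mathcal A$. We assume that each element of $\Gamma$ is the product of a word in the alphabet $\mathcal A$, the empty word being allowed. Let $(\gamma_n)_{n\ge1}$ be a stationary sequence of random letters of law $\mu$, and put $\gamma^{(n)}=\gamma_1\cdots\gamma_n$. We write $\Prob[w]$ for the probability that the sequence begins with the word $w$. We always assume that the sequence is \emph{quasi-Bernoulli}: for some $\kappa\ge1$ and all words $v,w$,
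\begin{equation}\label{eq:qb}
\kappa^{-1}\,\Prob[v]\,\Prob[w]\le\Prob[vw]\le\kappa\,\Prob[v]\,\Prob[w].
\end{equation}
The random walk, whose increments are independent, is the case $\kappa=1$. A quasi-Bernoulli sequence is ergodic. Indeed, for a shift-invariant event $A$ one has $\Prob(B\cap A)\ge\kappa^{-1}\Prob(B)\Prob(A)$ for all cylinders $B$, hence for all events $B$, including the complement of $A$.

Let $\rho:\Gamma\to\GL(V)$ be a representation such that $\log\|\rho(\gamma)^{\pm1}\|$ is $\mu$-integrable. Its Lyapunov exponents $\chi_1\ge\dots\ge\chi_d$ are given by
\[
L_k:=\chi_1+\dots+\chi_k=\lim_{n\to\infty}\frac1n\,\E\log\|\wedge^k\rho(\gamma^{(n)})\|.
\]
We will use the following theorem of Aoun and Sert \cite[Th.~1.2]{AS}, applied to the exterior powers of $\rho$. It requires no irreducibility. \emph{If the increments are independent, then}
\begin{equation}\label{eq:AS}
\E\,\Big|\frac1n\log r_i(\rho(\gamma^{(n)}))-\chi_i\Big|\longrightarrow0
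\qquad(1\le i\le d).
\end{equation}

\subsection{Complex analysis}

We refer to \cite{Dem} for plurisubharmonic (psh) functions. If $A:\Lambda\to\GL(V)$ is holomorphic, then $\log\|A\|$ is psh. So is the continuous function $\log r(A)$, which is the decreasing limit of $2^{-j}\log\|A^{2^j}\|$. If a sum of psh functions is pluriharmonic, so is each term. Two psh functions which agree almost everywhere are equal.

Call a closed set $Z\subset\Lambda$ \emph{thin} if it is covered by the zero sets of countably many nonzero holomorphic functions. Such a set is pluripolar. Hence $\Lambda\setminus Z$ is connected and of full measure, and a pluriharmonic function on $\Lambda\setminus Z$ which is locally bounded near $Z$ extends pluriharmonically to $\Lambda$.

\begin{lemma}\label{lem:harnack}
Let $Z$ be thin and let $\mathcal W$ be a family of continuous nonnegative psh functions on $\Lambda$. Assume that:
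\begin{enumerate}
\item the masses of the currents $dd^cw$, $w\in\mathcal W$, are locally uniformly bounded in $\Lambda\setminus Z$;
\item there are a coordinate ball $B\Subset\Lambda\setminus Z$, a compact set $K\subset B$ and constants $C,\delta>0$ such that $\vol(K\cap\{w\le C\})\ge\delta$ for all $w\in\mathcal W$.
\end{enumerate}
Then $\mathcal W$ is locally uniformly bounded on $\Lambda$.
\end{lemma}

\begin{proof}
On $B$, write the Riesz decomposition $w=H-G$, where $H$ is harmonic and $G\ge0$ is the Green potential of $\Delta w$. By (1), the integrals $\int_BG$ are uniformly bounded. By (2) and Markov's inequality, there is a point of $K$ where $H=w+G$ is less than a uniform constant. Since $H\ge w\ge0$, Harnack's inequality bounds $\mathcal W$ on compact subsets of $B$.

The set of points of $\Lambda\setminus Z$ near which $\mathcal W$ is uniformly bounded is therefore nonempty. It is open, and the same argument shows that it is closed in $\Lambda\setminus Z$. So it is all of $\Lambda\setminus Z$.

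In a chart around $z\in Z$, choose a small linear disc centered at $z$ on which none of the countably many functions defining $Z$ vanishes identically. It meets $Z$ in a countable set, so it contains a circle centered at $z$ that avoids $Z$. Small translates of this circle stay in a compact subset of $\Lambda\setminus Z$. The maximum principle then bounds $\mathcal W$ near $z$.
\end{proof}

\subsection{Families of representations}

Let $(\rho_\lambda)_{\lambda\in\Lambda}$ be a holomorphic family of representations $\Gamma\to\GL(V)$. For a compact set $K\subset\Lambda$, put
\[
|\gamma|_K=\sup_{\lambda\in K}\log\max\big(\|\rho_\lambda(\gamma)\|,\|\rho_\lambda(\gamma)^{-1}\|\big).
\]
We always assume the \emph{first moment condition}
\begin{equation}\label{eq:moment}
\int|\gamma|_K\,d\mu(\gamma)<\infty\qquad\text{for every compact set }K.
\end{equation}
It holds if $\Gamma$ is finitely generated and the word length is $\mu$-integrable. We write
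\[
u_\gamma(\lambda)=\log\|\rho_\lambda(\gamma)\|,\qquad
v_\gamma(\lambda)=\log r(\rho_\lambda(\gamma)),
\]
and $c_\lambda(\gamma,\gamma')=c(\rho_\lambda(\gamma),\rho_\lambda(\gamma'))$.

On $K$, the logarithms of the norm and of the spectral radius of $\wedge^k\rho_\lambda(\gamma^{(n)})$ are bounded in absolute value by $k\sum_{i\le n}|\gamma_i|_K$. This justifies our uses of dominated convergence. The functions $L_k$ are locally bounded, and they are psh because the defining limit is decreasing along powers of $2$. The functions $L_0=0$ and $L_d=\int\log|\det\rho_\lambda|\,d\mu$ are pluriharmonic.

\begin{lemma}\label{lem:generic}
If some $\rho_{\lambda_0}$ is strongly irreducible, then $\rho_\lambda$ is strongly irreducible outside the zero sets of countably many nonzero holomorphic functions.
\end{lemma}

\begin{proof}
Let $\Gamma_n$ be the semigroup generated by all $n$-th powers. The Zariski closure $H$ of $\rho_{\lambda_0}(\Gamma)$ in $\GL(V)$ is a group. A subspace invariant under $\rho_{\lambda_0}(\Gamma_n)$ is invariant under the $n$-th powers of all elements of $H$, hence under the identity component of $H$, so it has a finite orbit. Thus $\rho_{\lambda_0}(\Gamma_n)$ is irreducible. Choose $d^2$ elements of $\Gamma_n$ whose images at $\lambda_0$ form a basis of $\End(V)$, and let $f_n(\lambda)$ be the determinant of their images at $\lambda$. If $\rho_\lambda$ has an orbit of $q$ proper nonzero subspaces, then $\rho_\lambda(\Gamma_{q!})$ is reducible, and $f_{q!}(\lambda)=0$.
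\end{proof}

\begin{definition}
Put $p(\lambda)=\min_\gamma m(\rho_\lambda(\gamma))$ and $p=\min_\lambda p(\lambda)$. The family is \emph{$p$-proximally stable} if, for each $\gamma\in\Gamma$, the equality $m(\rho_\lambda(\gamma))=p$ holds for every $\lambda$ as soon as it holds for one.
\end{definition}

If some matrix $\rho_\lambda(\gamma)$ is proximal, then $p=1$ and this is the proximal stability of \cite{MB}.

\section{Results}\label{sec:results}

Assumptions \eqref{eq:qb} and \eqref{eq:moment} remain in force.

\begin{theorem}\label{th:main}
Suppose that $\rho_\lambda$ is strongly irreducible for at least one parameter. The following are equivalent.
\begin{enumerate}
\item[(i)] The top exponent $\chi_1$ is pluriharmonic on $\Lambda$.
\item[(ii)] The family is $p$-proximally stable.
\item[(iii)] For every $\gamma\in\Gamma$, the number $m(\rho_\lambda(\gamma))$ is independent of $\lambda$.
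\item[(iv)] For every $\gamma\in\Gamma$, the function $\log r(\rho_\lambda(\gamma))$ is pluriharmonic.
\item[(v)] The maps $\Lambda\to\P(\End V)$, $\lambda\mapsto[\rho_\lambda(\gamma)]$, for $\gamma\in\Gamma$, form a normal family.
\end{enumerate}
\end{theorem}

\begin{corollary}
Under the same assumption, the support of $dd^c\chi_1$ is the set of points with no neighborhood on which the family in \textup{(v)} is normal. In particular it does not depend on the random sequence. If $\Gamma$ is a group, it is also the support of $dd^c\chi_d$.
\end{corollary}

Indeed, by Lemma~\ref{lem:generic} the theorem applies on each connected open set. The dual family ${}^t\rho_\lambda(\gamma)^{-1}$ has top exponent $-\chi_d$, and for a group it satisfies (iii) exactly when $(\rho_\lambda)$ does.

Our second theorem makes no assumption on the representations. For $K\subset\Lambda$, let
\[
P_n^k(K)=\Prob\big(\rho_\lambda(\gamma^{(n)})\text{ is $k$-proximal for every }\lambda\in K\big).
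\]
Call $k\in\{1,\dots,d-1\}$ a \emph{gap index} if $\chi_k(\lambda)>\chi_{k+1}(\lambda)$ for some $\lambda$.

\begin{theorem}\label{th:all}
Let $(\rho_\lambda)$ be any holomorphic family, and suppose that the increments are independent. If $k$ is a gap index, then $\chi_1+\dots+\chi_k$ is pluriharmonic on $\Lambda$ if and only if
\[
P_n^k(K)\longrightarrow1\qquad\text{for every compact set }K\subset\Lambda.
\]
Moreover, $P_n^k(K)\to0$ whenever the interior of $K$ meets the support of $dd^cL_k$.
\end{theorem}

\begin{Remark}
This settles the case of the other indices too. If $0<k<d$ is not a gap index, let $i<k<j$ be the nearest integers which are gap indices or belong to $\{0,d\}$. Then $(j-i)L_k=(j-k)L_i+(k-i)L_j$. So $L_k$ is pluriharmonic if and only if $L_i$ and $L_j$ are.
\end{Remark}

\subsection{Hypotheses of the theorems}

Theorem~\ref{th:main} contains the main theorem of \cite{MB}. There the exponent $\chi_d$ is dropped only when $\mu$ is symmetric. It is also explained there that, to deduce stability from pluriharmonicity, strong irreducibility and proximality are needed at one parameter only.

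Condition \eqref{eq:moment} is the locally uniform form of the usual condition under which the exponents are defined. Strong irreducibility cannot be weakened to irreducibility in Theorem~\ref{th:main}. To see this, send the generators of a free group of rank two to
\[
\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix},\qquad
\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad\lambda\in\C\setminus\{0,1,-1\}.
\]
These representations are irreducible and preserve a pair of lines, so $\chi_1\equiv0$ for a random walk (Lemma~\ref{lem:simple}). Yet the first matrix is proximal only when $|\lambda|\ne1$. This is why Theorem~\ref{th:all} is about random elements.

\subsection{Generalizations}

Let $G\subset\GL(V)$ be a connected complex semisimple algebraic group and let $\theta$ be a nonempty set of simple roots. An element is \emph{$\theta$-proximal} if each $\alpha\in\theta$ is positive on its Jordan projection; equivalently, it has an attracting fixed point in the flag variety of type $\theta$. Let $\omega_\alpha$ be the fundamental weights. For a family with values in $G$, the Lyapunov vector $\vec\chi(\lambda)$ is the limit of $1/n$ times the expected Cartan projection of $\rho_\lambda(\gamma^{(n)})$.

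\begin{corollary}\label{cor:flag}
Let $(\rho_\lambda)$ take values in $G$. Suppose that one representation is Zariski dense over $\C$, and that some $\rho_\lambda(\gamma)$ is $\theta$-proximal. Then the functions $\omega_\alpha(\vec\chi)$, $\alpha\in\theta$, are all pluriharmonic if and only if, for each $\gamma$, the $\theta$-proximality of $\rho_\lambda(\gamma)$ is independent of $\lambda$.
\end{corollary}

Now let $\Sigma$ be a transitive subshift of finite type. To each symbol $a$ attach a holomorphic map $\lambda\mapsto A_\lambda(a)\in\GL(V)$, and extend $A_\lambda$ multiplicatively to words. Fix a symbol $o$. Let $\Gamma_o$ be the semigroup consisting of the empty word and of the words $w$ which start with $o$ and for which $wo$ is admissible.

\begin{corollary}\label{cor:sft}
Suppose that $A_\lambda(\Gamma_o)$ is strongly irreducible for some $\lambda$, and let $\nu$ be the Gibbs measure of a H\"older potential. The following are equivalent.
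\begin{enumerate}
\item[(a)] The top exponent of $\nu$ is pluriharmonic.
\item[(b)] The maps $\lambda\mapsto[A_\lambda(w)]$, for $w$ admissible, form a normal family.
\item[(c)] The top exponent of every invariant probability measure is pluriharmonic.
\item[(d)] For each periodic point $www\cdots$ of $\Sigma$, the number $m(A_\lambda(w))$ is independent of $\lambda$.
\end{enumerate}
\end{corollary}

\subsection{Outline of the proof}

Section~\ref{sec:easy} contains the implications leading from stability to pluriharmonicity. For the converse, in Section~\ref{sec:hard}, we let $T(\gamma)$ be the local mass of $dd^cu_\gamma$. As in \cite{DD} and \cite{MB}, pluriharmonicity of $\chi_1$ bounds the mean of $T(\gamma^{(n)})$. The new step is to deduce that $T$ is bounded \emph{on all of $\Gamma$}. The function $T$ is nonnegative and is superadditive up to cancellation, and the expected cancellation is bounded. Every $\gamma$ occurs inside a long random word, so $T(\gamma)$ cannot much exceed the mean of $T(\gamma^{(n)})$. Conditions (iv) and (v) then follow by potential theory. In Section~\ref{sec:all} we obtain Theorem~\ref{th:all} by applying Theorem~\ref{th:main} to the composition factor which carries the top exponent.

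\subsection{Comparison with other notions of stability}

For non-rigid torsion-free Kleinian groups, Sullivan \cite{Sul} showed that stability under all small deformations forces convex cocompactness. Stable families in $\SL(2,\C)$ are also conjugate on their limit sets. Neither conclusion can be added to Theorem~\ref{th:main}. Here the limit set $\mathcal L(\lambda)\subset\P V$ is the closure of the set of attracting fixed points of the proximal elements of $\rho_\lambda(\Gamma)$.

\begin{theorem}\label{th:ex}
\leavevmode
\begin{enumerate}
\item There is a proximally stable family of strongly irreducible and proximal representations $\Z^2*\Z^2*\Z^2\to\SL(3,\C)$, parametrized by a disc, with no equivariant bijection $\mathcal L(0)\to\mathcal L(\lambda)$ for $\lambda\ne0$.
\item There are a torsion-free hyperbolic group $\Gamma$ and a faithful, non-rigid, strongly irreducible and proximal representation $\rho:\Gamma\to\SL(32,\C)$ such that a neighborhood of $\rho$ in $\Hom(\Gamma,\SL(32,\C))$ is proximally stable and contains no projectively Anosov representation.
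\end{enumerate}
\end{theorem}

The second example relies on a rigid subgroup. We do not know whether such an example exists when $\Gamma$ is a free group or a surface group.

\section{Stability implies pluriharmonicity}\label{sec:easy}

\begin{propo}\label{prop:normal}
Let $\mathcal F$ be a set of holomorphic maps $\Lambda\to\GL(V)$ whose projectivizations form a normal family. Consider any stationary sequence of holomorphic matrices, with a locally uniform first moment, whose partial products $A_n$ lie in $\mathcal F$. Then $\lim\frac1n\E\log\|A_n\|$ is pluriharmonic.
\end{propo}

\begin{proof}
Fix $\lambda_0$. For $A\in\mathcal F$, choose a linear form $\phi_A$ of norm one on $\End(V)$ with $|\phi_A(A(\lambda_0))|=\|A(\lambda_0)\|$. By equicontinuity, $|\phi_A(A)|\ge\|A\|/2$ on a neighborhood of $\lambda_0$ independent of $A$. There $\log\|A\|$ is within $\log2$ of the pluriharmonic function $\log|\phi_A(A)|$. So the exponent is a locally bounded pointwise limit of pluriharmonic functions.
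\end{proof}

\begin{propo}\label{prop:random}
Suppose that the increments are independent. If $U\Subset\Lambda$ is open and $\limsup P_n^k(U)>0$, then $L_k$ is pluriharmonic on $U$.
\end{propo}

\begin{proof}
By \eqref{eq:AS} and dominated convergence,
\[
\E\int_U\Big|\frac1n\log r\big(\wedge^k\rho_\lambda(\gamma^{(n)})\big)-L_k(\lambda)\Big|\,d\vol(\lambda)\longrightarrow0.
\]
So there are integers $n_j$ and elements $g_j\in\Gamma$, $k$-proximal throughout $U$, such that $\frac1{n_j}\log r(\wedge^k\rho_\lambda(g_j))\to L_k$ in $L^1(U)$. These functions are pluriharmonic, because a simple eigenvalue varies holomorphically. Hence the psh function $L_k$ satisfies $dd^cL_k=0$ on $U$.
\end{proof}

\section{Pluriharmonicity implies stability}\label{sec:hard}

In this section some $\rho_\lambda$ is strongly irreducible. Call a parameter \emph{regular} if $\rho_\lambda$ is strongly irreducible and $p(\lambda)=p$. The second condition defines a nonempty open set, so regular parameters exist by Lemma~\ref{lem:generic}. Pluriharmonicity is not used before Section~\ref{sub:gap}.

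\subsection{Bounded cancellation}

\begin{propo}\label{prop:cancel}
Every regular parameter has a neighborhood $U\Subset\Lambda$ for which there is a constant $C$ such that
\[
\E\,c_\lambda(\gamma,\gamma^{(n)})\le C
\quad\text{and}\quad
\E\,c_\lambda(\gamma^{(n)},\gamma)\le C
\]
for all $\lambda\in U$, $\gamma\in\Gamma$ and $n\ge0$.
\end{propo}

For independent increments and proximal representations, estimates of this kind under a first moment are due to P\'eneau \cite{Pen1,Pen2}, who adapts the pivoting method of Gou\"ezel \cite{Gou}. We need neither of these assumptions, and we replace pivoting by a counting argument. The first step is a variant of a construction of Abels, Margulis and Soifer \cite{AMS}.

\begin{lemma}\label{lem:schottky}
Let $\lambda_0$ be regular and $M\ge d$. There are words $s_1,\dots,s_M$ of a common length $\ell\ge1$, a number $\varepsilon>0$, a neighborhood $U\Subset\Lambda$ of $\lambda_0$, and sets $I(g),J(g)\subset\{1,\dots,M\}$ of cardinality less than $d$, defined for $g\in\GL(V)$, such that
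\[
\|g\,\rho_\lambda(s_i)\,h\|\ge\varepsilon\|g\|\,\|h\|
\]
whenever $\lambda\in U$, $g,h\in\rho_\lambda(\Gamma)$ and $i\notin I(g)\cup J(h)$.
\end{lemma}

\begin{proof}
Write $\rho=\rho_{\lambda_0}$. Choose a nonempty word $w$ such that $g_0=\rho(w)$ has $m(g_0)=p$. Let $\pi$ be a cluster value of $g_0^n/\|g_0^n\|$. It is nonzero and commutes with $g_0$. It vanishes on the generalized eigenspaces of the non-dominant eigenvalues, so its rank is at most $p$.

Pick a nonzero vector $x$ in the image of $\pi$, and a nonzero form $\phi$ vanishing on $\ker\pi$. By strong irreducibility we can choose inductively infinite sequences of words $a_i,b_i$ such that any $d$ of the vectors $\rho(a_i)x$ are independent, and any $d$ of the forms $\phi\circ\rho(b_i)$ are independent. Keep $M$ indices for which the lengths $|a_i|+|b_i|$ are congruent modulo $|w|$, and renumber them from $1$ to $M$. Choose $k_i\ge0$ so that $|a_i|+|b_i|+k_i|w|$ is independent of $i$, and put
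\[
\pi_i=\rho(a_i)\,\pi g_0^{k_i}\,\rho(b_i).
\]
If $X\pi_i=0$, then $X\rho(a_i)x=0$. If $\pi_iX=0$, then $\phi\circ\rho(b_i)X=0$. So for $X\ne0$ each equality holds for fewer than $d$ indices. By compactness of the unit sphere of $\End(V)$, there is $\delta>0$ such that the sets
\[
I(g)=\{i:\|g\pi_i\|<\delta\|g\|\},\qquad
J(h)=\{i:\|\pi_ih\|<\delta\|h\|\}
\]
always have fewer than $d$ elements.

We claim that, for some $\eta>0$ and some neighborhood $U$ of $\lambda_0$,
\begin{equation}\label{eq:claim}
\|g\pi_ih\|\ge2\eta\|g\|\,\|h\|
\end{equation}
for $\lambda\in U$, $g,h\in\rho_\lambda(\Gamma)$ and $i\notin I(g)\cup J(h)$. If not, there are an index $i$, parameters $\lambda_n\to\lambda_0$, and limits $X,Y$ of normalized elements of $\rho_{\lambda_n}(\Gamma)$, such that
\[
X\pi_i\ne0,\qquad\pi_iY\ne0,\qquad X\pi_iY=0.
\]
For every $\gamma$, the matrix $X\pi_i\rho(\gamma)$ is in the closure of $\bigcup_\lambda\C\rho_\lambda(\Gamma)$, on which $m\ge p$. By Lemma~\ref{lem:rank}, $X\pi_i$ has rank at least $p$. As $\pi_i$ has rank at most $p$, the map $X$ is injective on the image of $\pi_i$. Then $X\pi_iY\neq0$, a contradiction.

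Finally let $s_i=a_iw^{n+k_i}b_i$ and $t=\|g_0^n\|$. For a suitable $n\ge1$, and after shrinking $U$, we have $\|t^{-1}\rho_\lambda(s_i)-\pi_i\|<\eta$ for all $i$ and all $\lambda\in U$. By \eqref{eq:claim}, the lemma holds with $\varepsilon=t\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cancel}]
Apply the lemma with $M\ge\kappa(2\kappa d+3)$. Fix $\lambda\in U$ and put $g=\rho_\lambda(\gamma)$. Cut the word $(\gamma_1,\dots,\gamma_n)$ into blocks $X_1,\dots,X_q$ of length $\ell$, followed by a block $Y$ of length less than $\ell$. Denote their images under $\rho_\lambda$ by $x_1,\dots,x_q,y$, and put
\[
I_k=I(gx_1\cdots x_{k-1}),\qquad J_k=J(x_{k+1}\cdots x_qy).
\]
Call $k$ \emph{good} if $X_k=s_i$ for some $i\notin I_k\cup J_k$. If $k$ is good, then
\[
\|gx_1\cdots x_qy\|\ge\varepsilon\,\|g\|\prod_{j<k}\|x_j^{-1}\|^{-1}\,\|x_{k+1}\cdots x_qy\|,
\]
and therefore $c_\lambda(\gamma,\gamma^{(n)})\le\sum_{j<k}N(x_j)+\log(\|x_k\|/\varepsilon)$. The last term is bounded by a constant $C_1\ge0$, as $X_k$ is one of the $s_i$. If no index is good, we use $c_\lambda(\gamma,\gamma^{(n)})\le\sum_jN(x_j)+N(y)$. Let $F_j$ be the event that no $k<j$ is good. In all cases,
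\begin{equation}\label{eq:bound}
c_\lambda(\gamma,\gamma^{(n)})\le C_1+N(y)+\sum_{j=1}^qN(x_j)\one_{F_j}.
\end{equation}

Put $b=\sum_i\Prob[s_i]^{-1}$ and $\beta=\exp(-1/(2b^2))$. We show that
\begin{equation}\label{eq:tail}
\Prob(F_j\mid X_j,\dots,X_q,Y)\le3\kappa\beta^{j-1}.
\end{equation}
We may assume $j\ge2$. The conditioning fixes the matrix $x_j\cdots x_qy$. By \eqref{eq:qb}, at the cost of a factor $\kappa$, we may keep this matrix fixed and give $(X_1,\dots,X_{j-1})$ its unconditional law. For $k<j$, set
\[
W_k=\sum_{i=1}^M\frac{\one_{X_k=s_i}}{\Prob[s_i]},\qquad
W_k'=\sum_{i\in I_k}\frac{\one_{X_k=s_i}}{\Prob[s_i]},\qquad
W_k''=\sum_{i\in J_k}\frac{\one_{X_k=s_i}}{\Prob[s_i]}.
\]
These variables lie in $[0,b]$. The set $I_k$ depends only on the blocks before $X_k$, and $J_k$ only on those after it. Hence \eqref{eq:qb} gives
\begin{gather*}
\E(W_k\mid X_1,\dots,X_{k-1})\ge M/\kappa,\qquad
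\E(W_k'\mid X_1,\dots,X_{k-1})\le\kappa d,\\
\E(W_k''\mid X_{k+1},\dots,X_{j-1})\le\kappa d.
\end{gather*}
Apply the Azuma--Hoeffding inequality three times, the third time with the order of the blocks reversed. Outside an event of probability at most $3\beta^{j-1}$, the average of $W_k$ over $k<j$ exceeds $M/\kappa-1$, while those of $W_k'$ and $W_k''$ are less than $\kappa d+1$. By the choice of $M$, some $k<j$ then has $W_k>W_k'+W_k''$. Such an index is good. This proves \eqref{eq:tail}.

Taking expectations in \eqref{eq:bound}, we obtain
\[
\E\,c_\lambda(\gamma,\gamma^{(n)})\le C_1+2\ell\Big(1+\frac{3\kappa}{1-\beta}\Big)\E\,|\gamma_1|_{\overline U}.
\]
The second estimate is proved by reading words from right to left; both \eqref{eq:qb} and Lemma~\ref{lem:schottky} are symmetric under this change.
\end{proof}

\subsection{From sublinear growth to a uniform bound}

\begin{propo}\label{prop:dicho}
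Let $U$ be as in Proposition~\ref{prop:cancel}, and let $\sigma$ be a finite positive measure on $U$. Suppose that $T:\Gamma\to[0,\infty)$ satisfies
\begin{equation}\label{eq:super}
T(\gamma\gamma')\ge T(\gamma)+T(\gamma')-\int c_\lambda(\gamma,\gamma')\,d\sigma(\lambda)
\end{equation}
for all $\gamma,\gamma'$. If $a_n=\E\,T(\gamma^{(n)})$ is finite and $a_n/n\to0$, then $T$ is bounded on $\Gamma$.
\end{propo}

\begin{proof}
Put $C'=\kappa^2C\sigma(U)$. By \eqref{eq:qb}, \eqref{eq:super} and Proposition~\ref{prop:cancel}, we have $a_{n+n'}\ge a_n+a_{n'}-C'$. So $a_{jn}\ge j(a_n-C')$ for all $j$, which forces $a_n\le C'$.

Let $\gamma$ be the product of a word $w$ of length $l\ge1$, and put
\[
D_n=\max\big(0,\,T(\gamma)-T(\gamma^{(n)})\big).
\]
For $0\le i\le n-l$, let $E_i$ be the event $(\gamma_{i+1},\dots,\gamma_{i+l})=w$. On $E_i$ we have $\gamma^{(n)}=x\gamma y$, where $x$ and $y$ are the products of the letters before and after this occurrence. Since $T\ge0$, two applications of \eqref{eq:super} give
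\[
D_n\le\int\big(c_\lambda(x,\gamma y)+c_\lambda(\gamma,y)\big)\,d\sigma(\lambda)\qquad\text{on }E_i.
\]
Given $E_i$, the law of $(x,y)$ is at most $\kappa^2$ times the product of the laws of $\gamma^{(i)}$ and $\gamma^{(n-l-i)}$. Proposition~\ref{prop:cancel} therefore gives $\E(D_n\mid E_i)\le2C'$. Hence
\[
\E(D_nR_n)\le2C',\qquad\text{where}\quad
R_n=\frac{1}{(n-l+1)\Prob[w]}\sum_{i=0}^{n-l}\one_{E_i}.
\]
By the ergodic theorem $R_n\to1$ in $L^1$. As $0\le D_n\le T(\gamma)$, we deduce that $\limsup\E D_n\le2C'$. Finally $T(\gamma)\le a_n+\E D_n$ for all $n$, so $T(\gamma)\le3C'$.
\end{proof}

\subsection{Regular parameters}\label{sub:gap}

For random walks, the first two assertions below are the theorem of Guivarc'h and Raugi \cite{GR}. The use of the maximum principle in the third is taken from \cite{MB}.

\begin{lemma}\label{lem:gap}
\leavevmode
\begin{enumerate}
\item If $\rho_\lambda$ is irreducible, then $\chi_1(\lambda)=\chi_{p(\lambda)}(\lambda)$. Consequently $L_p=p\chi_1$ on $\Lambda$.
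\item If $p<d$ and $\lambda$ is regular, then $\chi_p(\lambda)>\chi_{p+1}(\lambda)$.
\item If $\chi_1$ is pluriharmonic, every strongly irreducible parameter is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $q=p(\lambda)$. By Lemma~\ref{lem:rank}, all limits of normalized elements of $\rho_\lambda(\Gamma)$ have rank at least $q$. So $\|\wedge^qg\|/\|g\|^q$ is bounded below on $\rho_\lambda(\Gamma)$ by a positive constant, and $L_q(\lambda)=q\chi_1(\lambda)$. By Lemma~\ref{lem:generic}, the psh functions $L_p$ and $p\chi_1$ thus agree almost everywhere, hence everywhere.

(2) The function
\[
T(\gamma)=(p+1)\log\|\rho_\lambda(\gamma)\|-\log\|\wedge^{p+1}\rho_\lambda(\gamma)\|
\]
is nonnegative and satisfies \eqref{eq:super} with $\sigma=(p+1)\delta_\lambda$. It is unbounded on the powers of an element with $m(\rho_\lambda(\gamma))=p$. By Proposition~\ref{prop:dicho}, the limit of $a_n/n$ is not zero. This limit is $(p+1)\chi_1-L_{p+1}=\chi_p-\chi_{p+1}$.

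(3) We may assume $p<d$. The function $L_{p+1}-(p+1)\chi_1$ is psh and nonpositive, and it is negative at a regular parameter. By the maximum principle it is negative everywhere. By (1), $p(\lambda)\le p$ at every irreducible parameter.
\end{proof}

\subsection{Spectral radii and normality}

\begin{propo}\label{prop:hard}
If $\chi_1$ is pluriharmonic, then conditions \textup{(iv)} and \textup{(v)} hold.
\end{propo}

\begin{proof}
\emph{Bounded mass.} Let $\lambda_0$ be a strongly irreducible parameter. It is regular, so it has a coordinate neighborhood $U$ as in Proposition~\ref{prop:cancel}. Let $\varphi\ge0$ be a smooth function with compact support in $U$, equal to $1$ near $\lambda_0$. Define
\[
T(\gamma)=\int u_\gamma\,\Delta\varphi\,d\vol=\langle\Delta u_\gamma,\varphi\rangle\ge0.
\]
Since $u_{\gamma\gamma'}(\lambda)=u_\gamma(\lambda)+u_{\gamma'}(\lambda)-c_\lambda(\gamma,\gamma')$, inequality \eqref{eq:super} holds with $\sigma=|\Delta\varphi|\vol$. Moreover
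\[
\frac1n\,\E\,T(\gamma^{(n)})\longrightarrow\int\chi_1\,\Delta\varphi\,d\vol=0.
\]
By Proposition~\ref{prop:dicho}, $T$ is bounded. Let $\Lambda\setminus Z$ be the open set of points near which the currents $dd^cu_\gamma$, $\gamma\in\Gamma$, have uniformly bounded mass. We have shown that it contains all strongly irreducible parameters. By Lemma~\ref{lem:generic}, $Z$ is thin.

\emph{Condition} (iv). The functions $u_{\gamma^n}/n$ converge to $v_\gamma$, pointwise and locally boundedly. So $dd^cv_\gamma=0$ outside $Z$. Since $v_\gamma$ is continuous and $Z$ is thin, $v_\gamma$ is pluriharmonic on $\Lambda$.

\emph{Condition} (v). Choose a finite set $F\subset\Gamma$ and a small closed ball $K\subset\Lambda\setminus Z$ around $\lambda_0$ such that $\rho_\lambda(F)$ spans $\End(V)$ for all $\lambda\in K$. There is $\eta>0$ such that
\[
\max_{s\in F}|\tr(\rho_\lambda(s)X)|\ge\eta\|X\|\qquad(\lambda\in K,\ X\in\End V).
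\]
As $|\tr X|\le d\,r(X)$, there is a constant $C_2$ such that $\min_{s\in F}(u_{s\gamma}-v_{s\gamma})\le C_2$ on $K$, for all $\gamma$. For each $\gamma$ we can thus choose $s=s(\gamma)\in F$ such that
\[
w_\gamma:=u_{s\gamma}-v_{s\gamma}
\]
is at most $C_2$ on a subset of $K$ of volume at least $\vol(K)/\#F$. The functions $w_\gamma$ are continuous and nonnegative. By (iv), they are psh and $dd^cw_\gamma=dd^cu_{s\gamma}$. Lemma~\ref{lem:harnack} shows that they are locally uniformly bounded on $\Lambda$. Since $F$ is finite, so are the functions $u_\gamma-v_{s(\gamma)\gamma}$.

On any coordinate ball, write $v_{s(\gamma)\gamma}=\operatorname{Re}f_\gamma$ with $f_\gamma$ holomorphic. The norms of the holomorphic matrices $e^{-f_\gamma(\lambda)}\rho_\lambda(\gamma)$ are locally bounded above and away from zero, uniformly in $\gamma$. Montel's theorem gives (v).
\end{proof}

\begin{lemma}\label{lem:mult}
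If $A:\Lambda\to\GL(V)$ is holomorphic and $\log r(A)$ is pluriharmonic, then $m(A)$ is constant.
\end{lemma}

\begin{proof}
The function $\log r(\wedge^qA)-q\log r(A)$ is psh and nonpositive, and it vanishes exactly where $m(A)\ge q$. By the maximum principle it vanishes everywhere or nowhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Proposition~\ref{prop:hard} shows that (i) implies (iv) and (v), and Proposition~\ref{prop:normal} shows that (v) implies (i). By Lemma~\ref{lem:mult}, (iv) implies (iii), which clearly implies (ii).

It remains to deduce (v) from (ii). Neither condition involves the random sequence, so we may take independent increments of law $\mu$. Suppose $p<d$, and let $\lambda_0$ be regular. By Lemma~\ref{lem:gap}(2) and \eqref{eq:AS}, with probability tending to one $\rho_{\lambda_0}(\gamma^{(n)})$ is $p$-proximal, that is, it has $m=p$. By (ii) we get $P^p_n(\Lambda)\to1$, so $L_p$ is pluriharmonic by Proposition~\ref{prop:random}. This is also true if $p=d$. Hence $\chi_1=L_p/p$ is pluriharmonic, and Proposition~\ref{prop:hard} gives (v).
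\end{proof}

\section{Arbitrary families}\label{sec:all}

In this section the increments are independent. The first lemma is classical; see \cite[Ch.~III]{BL}.

\begin{lemma}\label{lem:simple}
An irreducible representation $\rho$ whose top exponent is simple is strongly irreducible.
\end{lemma}

\begin{proof}
Otherwise, let $\mathcal O$ be a finite orbit of proper nonzero subspaces of minimal dimension. Its members span $V$, and any two of them meet only at $0$. Let $A_n=\rho(\gamma_n\cdots\gamma_1)$. The semigroup permutes $\mathcal O$ transitively, so the skew product of the Bernoulli shift with $\mathcal O$ is ergodic. By Kingman's theorem, $\frac1n\log\|A_n|_W\|$ has an almost sure limit independent of $W\in\mathcal O$. It equals $\chi_1$, because the members of $\mathcal O$ span $V$.

Take unit vectors of maximal expansion under $A_n$ in two distinct members of $\mathcal O$. Their images lie in distinct members, so the angle between them is bounded below. Hence $\|\wedge^2A_n\|\ge e^{2n\chi_1+o(n)}$, and $\chi_2=\chi_1$.
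\end{proof}

\begin{lemma}\label{lem:blocks}
Let $B\subset\Lambda$ be a coordinate ball. There is a nonzero holomorphic function $f$ on $B$ with the following property. On each ball $U\subset\{f\ne0\}$, the family is holomorphically conjugate to a block triangular family whose diagonal blocks are irreducible at every point of $U$.
\end{lemma}

\begin{proof}
View the family as one representation $\rho$ over the fraction field $\mathbb K$ of $\mathcal O(B)$. Over an algebraic closure, there is a matrix $Q$ such that $Q^{-1}\rho Q$ is block triangular with irreducible diagonal blocks. For the $j$-th block, Burnside's theorem gives elements of $\Gamma$ whose images form a basis of the matrix algebra. Let $\Delta_j\ne0$ be the determinant of this basis.

The entries of $Q^{\pm1}$ and the $\Delta_j^{-1}$ lie in a finite extension $\mathbb K[X]/(\Pi)$, with $\Pi$ monic and irreducible. Choose $f$ so that $R=\mathcal O(B)[1/f]$ contains the coefficients of $\Pi$ and the inverse of its discriminant, and so that these finitely many elements lie in $R[X]/(\Pi)$. On $U$ the polynomial $\Pi$ has a holomorphic root, which defines a ring homomorphism $R[X]/(\Pi)\to\mathcal O(U)$. The image of $Q$ is the required conjugacy. The images of the $\Delta_j$ are invertible, so the blocks are irreducible everywhere on $U$.
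\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:all}]
Proposition~\ref{prop:random} gives the ``if'' part and the last assertion. Assume now that $L_k$ is pluriharmonic. The first two exponents of $\wedge^k\rho_\lambda$ are $L_k$ and $L_k-\chi_k+\chi_{k+1}$, so after passing to this family we may take $k=1$. The psh function $L_2-2\chi_1$ is nonpositive and not identically zero. Hence $\chi_1>\chi_2$ everywhere. It suffices to treat a compact subset $K$ of a coordinate ball $B\Subset\Lambda$. By upper semicontinuity, $L_2-2\chi_1\le-3\delta$ on $B$ for some $\delta>0$.

By \eqref{eq:AS}, the exponents of $\rho_\lambda$ are those of its composition factors, counted with multiplicity. So exactly one factor $\tau_\lambda$ has top exponent $\chi_1(\lambda)$, and this exponent is simple. By Lemma~\ref{lem:simple}, $\tau_\lambda$ is strongly irreducible. With $f$ as in Lemma~\ref{lem:blocks}, put
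\[
h_\gamma(\lambda)=\log r(\tau_\lambda(\gamma))\qquad(\lambda\in B,\ f(\lambda)\ne0).
\]

Let $U\subset\{f\ne0\}$ be a ball, and let $\rho'_\lambda$ be the diagonal block which gives $\tau_\lambda$ at the center of $U$. It satisfies \eqref{eq:moment} on $U$. If $\chi_1'$ is its top exponent, then $\chi_1'-\chi_1$ is psh, nonpositive, and zero at the center. So $\chi_1'=\chi_1$ and $\rho'_\lambda\simeq\tau_\lambda$ throughout $U$. By Theorem~\ref{th:main}, applied to $(\rho_\lambda')$, every $h_\gamma$ is pluriharmonic on $U$. Since
\[
\log r_d(\rho_\lambda(\gamma))\le h_\gamma(\lambda)\le\log r_1(\rho_\lambda(\gamma)),
\]
the function $h_\gamma$ extends pluriharmonically to $B$, and the same inequalities hold there.

Consider the random nonnegative psh functions on $B$
\[
\Big|\frac1nh_{\gamma^{(n)}}-\chi_1\Big|
\quad\text{and}\quad
\max\Big(0,\ \frac1n\log r\big(\wedge^2\rho_\lambda(\gamma^{(n)})\big)-2\chi_1+3\delta\Big).
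\]
By \eqref{eq:AS}, applied to $\tau_\lambda$ and to $\rho_\lambda$, and by dominated convergence, the expectations of their integrals over $B$ tend to $0$. By the submean inequality, their suprema over $K$ tend to $0$ in probability. So, with probability tending to one, the matrix $g=\rho_\lambda(\gamma^{(n)})$ satisfies
\[
2\log r_1(g)\ge n(2\chi_1-\delta),\qquad
\log\big(r_1(g)r_2(g)\big)\le n(2\chi_1-2\delta)
\]
for all $\lambda\in K$. Then $r_1(g)\ge e^{n\delta}r_2(g)$ throughout $K$.
\end{proof}

\section{Flag varieties and subshifts}

\begin{proof}[Proof of Corollary~\ref{cor:flag}]
We use standard facts on highest weights; see \cite{BQ}. Compose the family with an irreducible representation of $G$ of highest weight $\omega=\sum n_\alpha\omega_\alpha$. Condition \eqref{eq:moment} is preserved, and the top exponent becomes $\omega(\vec\chi)$. An element of $G$ becomes proximal exactly when it is $\{\alpha:n_\alpha>0\}$-proximal. For some $n\ge1$ all the $n\omega_\alpha$ are highest weights of $G$, so each $\omega_\alpha(\vec\chi)$ is psh.

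Take $\omega=n\sum_{\alpha\in\theta}\omega_\alpha$. The resulting family is strongly irreducible at the Zariski dense parameter, and it has $p=1$. Its top exponent is pluriharmonic if and only if each $\omega_\alpha(\vec\chi)$, $\alpha\in\theta$, is. The corollary is now the equivalence of (i) and (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sft}]
The semigroup $\Gamma_o$ is freely generated by the words of first return to $o$. Under $\nu$ conditioned on the cylinder $[o]$, the successive return words form a stationary sequence, with $\Prob[w]=\nu[wo]/\nu[o]$. By the Gibbs property \cite{Bow}, $\nu[vw]$ is within a constant factor of $\nu[v]\nu[w]$ whenever $vw$ is admissible. This gives \eqref{eq:qb}. By Kac's lemma the mean return time is $1/\nu[o]$. So \eqref{eq:moment} holds, and the top exponent of the induced sequence is that of $\nu$ divided by $\nu[o]$.

Theorem~\ref{th:main} now shows that (d) implies (a), and that (a) implies normality for the words of $\Gamma_o$. By transitivity, any admissible word can be completed to an element of $\Gamma_o$ by a prefix and a suffix of bounded length. Multiplication by finitely many fixed invertible holomorphic matrices preserves normality, so (a) implies (b). Proposition~\ref{prop:normal} shows that (b) implies (c). Finally, (c) applied to periodic orbits implies (d), by Lemma~\ref{lem:mult}.
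\end{proof}

\section{Two properties that stability does not imply}

We prove Theorem~\ref{th:ex}. Both constructions use the following consequence of the Schwarz lemma. If $g\in\GL(V)$ maps a closed ball or polydisc of an affine chart of $\P V$ into its interior, then it has an attracting fixed point there, and so it is proximal.

\subsection{Conjugacy of the limit sets}

Ping-pong with unipotent groups is a familiar source of examples in higher rank; see for instance \cite{ZZ}. Let $e_1,e_2,e_3$ be the standard basis of $\C^3$. Put $\phi_j=\sum_{k\ne j}e_k^*$, $y_1=e_2-e_3$ and $y_2=y_3=0$. Let $\Gamma=H_1*H_2*H_3$, where each $H_j$ is the additive group of Gaussian integers. For $|\lambda|<1/20$, send $z\in H_j$ to
\[
g_j(z)=\mathrm{Id}+100\,(ze_j+\lambda\bar zy_j)\otimes\phi_j.
\]
Since $\phi_j(e_j)=\phi_j(y_j)=0$, this defines a holomorphic family of representations in $\SL(3,\C)$.

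A nonzero subspace with finite orbit is invariant under $g_j(n)$ and $g_j(n\sqrt{-1})$ for some $n\ge1$, hence under each $e_j\otimes\phi_j$. The $\phi_j$ form a basis, so the subspace contains one $e_j$, and then all three. Thus every $\rho_\lambda$ is strongly irreducible.

Let $D_j$ be the bidisc $\{[v]:|v_k|\le|v_j|/10\text{ for }k\ne j\}$. Take $k\ne j$, $z\ne0$, and $[v]\in D_k$ with $v_k=1$. Then $R=100|z\phi_j(v)|\ge90$. The $j$-th coordinate of $g_j(z)v$ has modulus at least $R-1$, and the others have modulus at most $1+R/20$. So $g_j(z)$ maps $D_k$ into the interior of $D_j$. It follows that cyclically reduced words of length at least two in the factors are proximal for all $\lambda$. Every element not conjugate to such a word is conjugate into a factor, and is unipotent for all $\lambda$. The family is therefore proximally stable.

Let $\gamma$ be cyclically reduced of length at least two, with first letter in $H_j$. Its attracting point $x$ lies in $D_j$. The attracting point of $h\gamma h^{-1}$ is $h\gamma^nx$ for every $n$. For large $n$ the reduced form of $h\gamma^n$ does not end in $H_j$. Applying the ping-pong inclusions to this reduced word, we get
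\[
\mathcal L(\lambda)\subset\overline{\bigcup_{z\in H_1}g_1(z)(D_2\cup D_3)}.
\]
The fixed set of $H_1$ in $\P^2$ is the line $\P(\ker\phi_1)$, and the compact sets $g_1(z)(D_2\cup D_3)$ avoid it. As $z\to\infty$ with $\bar z/z\to\zeta$, they converge to the point $[e_1+\lambda\zeta y_1]$. Since $\mathcal L(\lambda)$ is closed, invariant and meets $D_2$, the set of points of $\mathcal L(\lambda)$ fixed by $H_1$ is
\[
\{[e_1+\lambda\zeta y_1]:|\zeta|=1\}.
\]
This is a point for $\lambda=0$ and a circle for $\lambda\ne0$, which proves the first part of Theorem~\ref{th:ex}.

\subsection{The Anosov property}

The idea of using quaternionic lattices to obstruct the Anosov property on an open set of representations is borrowed from Tsouvalas \cite{Tso}. Let $H$ be a torsion-free cocompact lattice in $\Sp(2,1)$. Then $H^1(H,E)=0$ for every finite-dimensional representation $E$ of $\Sp(2,1)$. This is due to Raghunathan \cite{Rag} for nontrivial irreducible $E$, and follows from property (T) for trivial $E$. By Weil's theorem \cite{Wei}, the restriction to $H$ of any representation $\Sp(2,1)\to\SL(V)$ is locally rigid: all nearby representations of $H$ are conjugate to it.

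Let $\Sp(2,1)$ act by $X\mapsto hXh^*$ on the quaternionic Hermitian $3\times3$ matrices. Let $W\simeq\C^{15}$ be the complexification of this space. Let $\tau$ be the representation on $V=W\oplus W\oplus\C^2$, with trivial action on the last summand. It is faithful on $H$. Every eigenvalue of $\tau(h)$ has even multiplicity, so $\tau(h)$ is never proximal. With $e_+,e_-$ the basis of $\C^2$, put
\[
x^\pm=(\mathrm{Id},0,e_\pm)\in V,\qquad\phi^\pm=(\tr,0,-3e_\mp^*)\in V^*.
\]
Then
\[
\phi^\pm(\tau(h)x^\pm)=\tr(hh^*),\qquad\phi^\pm(\tau(h)x^\mp)=\tr(hh^*)-3.
\]
The singular values of $h$ are $e^s,1,e^{-s}$ with $s\ge0$. As $H$ is discrete and torsion-free, $s$ is bounded away from $0$ on $H\setminus\{1\}$. On this set the four coefficients above are therefore bounded below by a positive multiple of $\|\tau(h)\|$. Consequently, for small closed balls $D^\pm$ around $[x^\pm]$, there is a compact set $Q\subset\P V$, disjoint from $\P(\ker\phi^+)$ and $\P(\ker\phi^-)$, such that
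\[
\tau(h)(D^+\cup D^-)\subset Q\qquad(h\in H\setminus\{1\}).
\]

Let $\Omega$ be the open set of $g\in\SL(V)$ such that $g^{\pm1}$ maps $Q\cup D^\pm$ into the interior of $D^\pm$, for both signs. For large $t$ it contains the map which multiplies $x^\pm$ by $t^{\pm1}$ and is the identity on $\ker\phi^+\cap\ker\phi^-$. Let $\Gamma=H*\langle a\rangle$, where $a$ has infinite order; this is a torsion-free hyperbolic group. For $g\in\Omega$, let $\rho_g$ be the representation equal to $\tau$ on $H$ with $\rho_g(a)=g$.

An element which is not conjugate into $H$ is conjugate to $a^{n_1}$ or to $a^{n_1}h_1\cdots a^{n_k}h_k$, with all $n_i\ne0$ and $h_i\ne1$. Such a word maps $D^+$ or $D^-$ into its own interior, according to the sign of $n_1$. Thus $\rho_g$ is faithful, and $\rho_g(\gamma)$ is proximal exactly when $\gamma$ is not conjugate into $H$.

By local rigidity, every representation near $\rho_g$ is conjugate to some $\rho_{g'}$ with $g'\in\Omega$. So a neighborhood of $\rho_g$ is proximally stable. It contains no projectively Anosov representation, since such a representation sends every element of infinite order to a proximal matrix. The trace of $g$ can vary, so $\rho_g$ is not rigid.

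It remains to choose $g$ so that $\rho_g$ is strongly irreducible. Fix $h\in H\setminus\{1\}$; no positive power of $\tau(h)$ is scalar. Choose the eigenvalues and an eigenbasis of $g\in\Omega$ outside countably many proper algebraic sets, so that for every $n\ge1$ the matrix $g^n$ has distinct eigenvalues and $\tau(h)^n$ has no zero entry in that basis. A subspace with finite orbit is invariant under $g^n$ and $\tau(h)^n$ for some $n$, so it is $0$ or $V$. This completes the proof of Theorem~\ref{th:ex}.

\end{document}
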